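\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cen}{\mathfrak Z}
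\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}

\title[Centers of Ravenel's spectra]{The centers of Ravenel's spectra\\ and the centrality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the $\mathbb E_3$-center, or $\mathbb E_2$-topological Hochschild cohomology, of Ravenel's spectrum $X(m)$ by descending from the center relative to $\MU$. This turns questions about central classes into questions about the universal formal group law. We show that for $m\geq3$ the $\MU$-Hurewicz image of a central class, with coefficients in any finite spectrum, is constant. We use this to settle Devalapurkar's centrality conjecture. The generator of $\pi_{2p^{n+1}-3}X(p^{n+1}-1)_{(p)}$ always lifts to the center, but for $n\geq1$ every lift has infinite order, whereas the conjecture asks for a $p$-torsion lift.
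\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and previous works}
The center of an $\mathbb E_2$-ring spectrum $R$, also called its $\mathbb E_2$-topological Hochschild cohomology, is the $\mathbb E_3$-ring spectrum
\[
\cen(R)=\End_{U(R)}(R),\qquad U(R)=\int_{\mathbb R^2\setminus0}R.
\]
Evaluation at the unit is a map $\cen(R)\to R$, and we call a class in $\pi_\ast R$ \emph{central} if it lifts along this map. Central classes matter because constructions that require an $\mathbb E_3$-ring, such as Thom spectra of double loop maps, can be carried out over $\cen(R)$ and then transported to $R$.

In this paper, $R$ is Ravenel's spectrum $X(m)$, the Thom spectrum of $\Omega\SU(m)\to\Omega\SU\simeq\BU$, localized at a prime $p$. These spectra filter $\MU$ and underlie the proof of the nilpotence theorem \cite{Rav84,DHS}. When $m=p^{n+1}-1$, the first nonzero odd homotopy group of $X(m)$ is
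\[
\pi_{2m-1}X(m)=\mathbb Z/p\{\sigma_n\}.
\]
The class $\sigma_0$ is $\alpha_1$, which comes from the sphere. Devalapurkar proposed that all of the $\sigma_n$ behave similarly.

\begin{conjecture}[Centrality conjecture, {\cite[Conjecture E]{Dev}}]\label{conj}
The class $\sigma_n$ lifts to a $p$-torsion class in $\pi_\ast\cen(X(p^{n+1}-1))$.
\end{conjecture}

The conjecture has two further clauses, about Thom spectra $A$ and $B$ which approximate $\mathrm{ko}$ and $\mathrm{tmf}$. It is the stable hypothesis of the main theorems of \cite{Dev}. Combined with a conjecture in unstable homotopy theory, it would generalize the Hopkins--Mahowald theorem by exhibiting $\BP\langle n\rangle$, $\mathrm{ko}$ and $\mathrm{tmf}$ as Thom spectra over $T(n)$, $A$ and $B$. It is also the basis of the approach in \cite{Dev} to splitting $\mathrm{MString}\to\mathrm{tmf}$. To our knowledge, for $n\geq1$ it was known neither whether $\sigma_n$ is central nor whether it has a torsion lift. We shall answer both questions at all primes.

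\begin{remark}
Our method comes from Lee's computation of $\THH_\ast(\mathrm{ku})$ \cite{Lee}, which builds on \cite{HW} and is an instance of the even filtration of \cite{HRW}. Lee replaces the sphere, as the base of the Hochschild construction, by its Adams--Novikov resolution. Relative to $\MU$ the answer is even, and the descent datum is read off from the Hopf algebroid $\MU_\ast\MU$, so that what remains is algebra with the universal formal group law. We do the same for $\cen$. Since $X(m)$ is not an $\MU$-algebra, we extend scalars in the ring as well as in the base.
\end{remark}

\begin{remark}
We shall describe $\cen(X(m))$ as homotopy fixed points for $\SU(m)$. This is not new in substance; see \cite{Klang} and the discussion of centers in \cite{Dev}. We include a proof because we need the exact action. The resulting formula for the relative center is a version for $\MU$ of the known descriptions of the equivariant homology of affine Grassmannians, as in \cite{BFM}. The main algebraic step, Lemma \ref{lem:chai}, adapts the argument by which Chai proved his rigidity theorem for $p$-divisible formal groups \cite{Chai}.
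\end{remark}

\subsection{Main Results}
\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $n\geq1$, and put $m=p^{n+1}-1$.
\begin{enumerate}
\item The class $\sigma_n$ lifts to $\pi_{2m-1}\cen(X(m))$.
\item Every such lift has infinite order.
\end{enumerate}
Consequently, Conjecture \ref{conj} holds only for $n=0$.
\end{theorem}

Part (a) is an explicit construction. Part (b) will be deduced from a restriction on all central classes. Recall that $\MU_\ast X(m)=\MU_\ast[b_1,\dots,b_{m-1}]$.

\begin{theorem}\label{thm:rigid}
Let $m\geq3$ and let $W$ be a finite spectrum. The image of the composite
\[
\pi_\ast(W\otimes\cen(X(m)))\to\pi_\ast(W\otimes X(m))\to\MU_\ast(W)[b_1,\dots,b_{m-1}]
\]
consists of constant polynomials.
\end{theorem}

For example, take $W$ to be the sphere. As $\MU_\ast$ has no nonzero primitives in positive degrees, every central class of positive degree maps to zero in $\pi_\ast\MU$. Thus, for finite $m\geq\max(3,p^n)$, no nonzero multiple of a positive power of $v_n\in\pi_\ast X(m)$, $n\geq 1$, is central, although every class in $\pi_\ast\MU$ is.

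The spectra $A$ and $B$ are given only as $\mathbb E_1$-rings. We take the $\mathbb E_3$-center of an $\mathbb E_1$-ring to be the center of its center. The two remaining clauses of the conjecture then fail for a simpler reason.

\begin{proposition}\label{prop:AB}
At $p=2$, the maps $\pi_5\cen(\cen(A))\to\pi_5A$ and $\pi_{13}\cen(\cen(B))\to\pi_{13}B$ are zero. In particular, the classes $\sigma_1\in\pi_5A$ and $\sigma_2\in\pi_{13}B$ of \cite{Dev} do not lift.
\end{proposition}

These results refute a hypothesis of the theorems of \cite{Dev}. They do not decide whether the conclusions of those theorems are true; see Section \ref{sec:FQ}.

\subsection{Outline}
In Section 2, we identify the center with homotopy fixed points. In Section 3, we restrict to a maximal torus, compute the answer relative to $\MU$, and determine how the automorphisms $[1+p^j]$ of the formal group law act on it.

Section 4 proves Theorem \ref{thm:rigid}. The automorphism $[1+p^j]$ moves a point $a$ of the formal group by the small amount $[p^j](a)$. We shall show that an element fixed by all of these motions is fixed by every formal motion of the points. Over the additive group, one such motion is the rescaling that defines the grading, and this bounds the degrees of the coefficients of the element. The conjecture is treated in Section 5.

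\subsection{Notations and Conventions}
\begin{itemize}
\item All spectra are $p$-local, categories are $\infty$-categories, and $\otimes$ of spectra is the smash product.
\item We write $L=\MU_\ast$, $F$ for the universal formal group law, and $[k](s)$ for its $k$-series. We put $I_h=(p,v_1,\dots,v_{h-1})$.
\item We write $\MU_\ast\MU=L[b_1,b_2,\dots]$ and $g(s)=1+b_1s+b_2s^2+\cdots$. If a line bundle has Euler class $s$ for the left factor of $\MU\otimes\MU$, then it has Euler class $sg(s)$ for the right factor. Comodules are graded $\MU_\ast\MU$-comodules.
\item We put $G=\SU(m)$ and $r=m-1$. The standard bundle on $BG$, and any pullback of it, is denoted by $V$.
\end{itemize}

\section{Preliminaries}
\subsection{Ravenel's Spectra}\label{ssec:rav}
Let $\mathcal S_{/\BU}$ be the category of spaces over $\BU$, with the symmetric monoidal structure given by external sum. The Thom spectrum functor $\Th$ on $\mathcal S_{/\BU}$ is symmetric monoidal and preserves colimits \cite{ABG}. We identify $\Omega^2\BSU$ with $\BU$ by Bott periodicity. The inclusion $BG\to\BSU$ then makes $\Omega^2BG$ an $\mathbb E_2$-algebra in $\mathcal S_{/\BU}$, and $X(m)=\Th(\Omega^2BG)$.

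The map $X(m)\to\MU$ identifies $\MU_\ast X(m)$ with $L[b_1,\dots,b_r]$, and similarly in ordinary homology \cite{DHS}. Its cofiber $C$ is therefore $(2m-1)$-connected, with
\[
\pi_{2m}C=H_{2m}C=\mathbb Z_{(p)}\{b_m\}.
\]
Let $\chi_m\in\pi_{2m-1}X(m)$ be the boundary of $b_m$. It generates this group because $\pi_{2m-1}\MU=0$. If $m=p^{n+1}-1$, then the image of $\pi_{2m}\MU\to\pi_{2m}C$ has index $p$ \cite[Thm.~3.1.5]{green}. In this case the group is $\mathbb Z/p$, and $\sigma_n$ is a unit multiple of $\chi_m$.

Let $\cM=\Map(S^2,BG)$, regarded as a space over $BG$ by evaluation at the base point. The $K$-theory class of the tautological bundle on $S^2\times\cM$ has the form $V+\beta\zeta$, where $\beta$ is the Bott class and $\zeta$ is a virtual bundle of rank zero on $\cM$. On the fiber $\Omega^2BG$, the bundle $\zeta$ is the one that defines $X(m)$. Hence the fiberwise Thom spectrum of $\zeta$ is a local system on $BG$ with fiber $X(m)$. This is the $G$-action on $X(m)$ that we shall use. The map $\zeta:\cM\to\BU$ makes $X(m)\to\MU$ equivariant for the trivial action on $\MU$.

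\begin{remark}\label{rmk:clutch}
Let $P$ be a space over $BG$. For a subbundle $V'$ of $V$ on $P$, let $z^{V'}$ be the loop of automorphisms of $V$ that multiplies $V'$ by $z\in S^1$ and fixes its orthogonal complement. A product $\prod_i(z^{V_i'})^{k_i}$ with $\sum_i k_i\operatorname{rank}V_i'=0$ has determinant $1$. Using it as a clutching function, we obtain a map $P\to\cM$ over $BG$, along which $\zeta$ pulls back to $\sum_i k_iV_i'$.
\end{remark}

\subsection{Centers as Homotopy Fixed Points}
For the description of the center used in the introduction, see \cite{Francis} and \cite[\S5.3.1]{HA}. For an $\mathbb E_\infty$-ring $E$, we write $\cen(-/E)$ for the center formed in $E$-modules.

\begin{proposition}\label{prop:center}
There is an equivalence
\[
\cen(E\otimes X(m)/E)\simeq(E\otimes X(m))^{hG}
\]
of spectra over $E\otimes X(m)$, natural in $E$. In particular, $\cen(X(m))\simeq X(m)^{hG}$.
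\end{proposition}
\begin{proof}
We first consider any $2$-connected pointed space $X$ over $\BSU$. Put $Y=\Omega^2X$ and $R=\Th Y$. Let $H=\int_{\mathbb R^2\setminus0}Y$, formed in $\mathcal S_{/\BU}$, so that $U(R)=\Th H$. By nonabelian Poincar\'e duality \cite[Thm.~5.5.6.6]{HA}, the underlying monoid of $H$ is $\Omega\Map(S^1,X)$, and its action on $Y$ is the monodromy of the restriction map
\[
\Map(D^2,X)\to\Map(S^1,X).
\]
The map $H\to\BU$ deloops to $\tau:\Map(S^1,X)\to B(\BU)$. Modules over $H$ in $\mathcal S_{/\BU}$ are the same as spaces over $\BU_{hH}=\operatorname{fib}(\tau)$. The module $Y$ corresponds to a lift $\nu:\Map(D^2,X)\to\operatorname{fib}(\tau)$, that is, to a nullhomotopy of $\tau$ on $\Map(D^2,X)$.

Give $K=\Omega\Map(D^2,X)\simeq\Omega X$ the trivial map to $\BU$. The nullhomotopy makes $K\to H$ a map of algebras in $\mathcal S_{/\BU}$. Induction and restriction along it are composition with, and pullback along, the map $BK\times\BU\to\operatorname{fib}(\tau)$ given by $\nu$ and the action of $\BU$. In particular, $Y$ is induced from the trivial $K$-module. Applying $\Th$ gives $R\simeq U(R)\otimes_{S^0[K]}S^0$, and hence
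\[
\cen(E\otimes R/E)\simeq\operatorname{Hom}_{U(R)}(R,E\otimes R)\simeq(E\otimes R)^{hK}.
\]
The restriction of $Y$ to $K$ corresponds to the space
\[
\Map(D^2,X)\times_{\Map(S^1,X)}\Map(D^2,X)=\Map(S^2,X)
\]
over $BK\times\BU$. Its map $\zeta_X$ to $\BU$ is the difference of the two nullhomotopies of $\tau$. Thus $R$, with its $K$-action, is the fiberwise Thom spectrum of $\zeta_X$.

It remains to show that $\zeta_{BG}=\zeta$. The construction of $\zeta_X$ is natural in $X$, so we may take $X=\BSU$. It also sends products to external sums, since factorization homology is symmetric monoidal. Naturality for the sum $\BSU\times\BSU\to\BSU$ now shows that $\zeta_{\BSU}$ is an $H$-map on $\Map(S^2,\BSU)\simeq\BSU\times\BU$. It is null on the constant maps, where the two nullhomotopies agree, and it is the identity on the fiber $\BU$. It is therefore the projection to $\BU$, as is $\zeta$.
\end{proof}

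\section{Descent from \texorpdfstring{$\MU$}{MU}}
\subsection{The Relative Center}
The Adams--Novikov resolution of the base gives an augmented cosimplicial diagram
\[
\cen(X(m))\to\cen(\MU^{\otimes(\bullet+1)}\otimes X(m)/\MU^{\otimes(\bullet+1)}).
\]
We shall need only its equalizer on homotopy groups, and only after restricting to the diagonal torus $T\subset G$. Let $X(m)_N$ be the spectrum of sections of the local system $X(m)$ over the $2N$-skeleton of $BT=(\mathbb{CP}^\infty)^r$. Proposition \ref{prop:center} gives compatible maps $\cen(X(m))\to X(m)_N$. Since the skeleta are finite, taking sections commutes with tensor products, and the diagram above maps to the Adams--Novikov resolution of $X(m)_N$. We put
\[
\cA=\lim_N\MU_\ast X(m)_N.
\]

On $BT$, write $V=V_1\oplus\dots\oplus V_m$ as a sum of line bundles, with Euler classes $a_i$ of degree $-2$. They satisfy
\begin{equation}\label{eq:sum}
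a_1+_F\dots+_Fa_m=0,
\end{equation}
and we use this equation to regard $a_m$ as a power series in $a=(a_1,\dots,a_r)$. Power series in $a$ are understood in the graded sense. The equivariant map $X(m)\to\MU$ induces an $L[[a]]$-linear map
\[
\cA\to\cB:=L[b_1,b_2,\dots][[a]],
\]
which is a limit of maps of comodules.

\begin{definition}
Let $\rho(s)=\rho_0+\rho_1s+\dots+\rho_rs^r\in\cB[s]$ be the remainder of $g(s)/g(a_1)$ on division by $\prod_{i=1}^m(s-a_i)$. Put
\[
w_i=\rho(a_i)=g(a_i)/g(a_1).
\]
Note that $\rho_j\equiv b_j$ modulo $(a)$, and that $\rho_0$ is determined by $\rho_1,\dots,\rho_r$ because $w_1=1$.
\end{definition}

\begin{proposition}\label{prop:A}
The map $\cA\to\cB$ identifies $\cA$ with $L[\rho_1,\dots,\rho_r][[a]]$, and $\MU_\ast X(m)_N$ with $\cA/(a)^{N+1}$.
\end{proposition}
\begin{proof}
We work over the $2N$-skeleton of $BT$. The Atiyah--Hirzebruch spectral sequences collapse since everything is even. On associated graded groups, our map is the inclusion of $L[b_1,\dots,b_r][a]/(a)^{N+1}$. It therefore suffices to show that the image contains every monomial $\rho_{j_1}\cdots\rho_{j_e}$.

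Let $P$ be the fiber product of $e$ copies of the projective bundle of $V$. Let $\cL_1,\dots,\cL_e$ be its tautological lines, with Euler classes $s_1,\dots,s_e$. By Remark \ref{rmk:clutch}, there is a map $P\to\cM$ along which $\zeta$ pulls back to $\sum_l(\cL_l-V_1)$. The fiberwise Thom spectrum of this bundle maps to the local system $X(m)$.

By the Thom isomorphism and the projective bundle formula, the $\MU$-homology of its spectrum of sections is the dual, over $L[a]/(a)^{N+1}$, of the free module $\MU^\ast(P)$. The latter is generated by the $s_l$, subject to $\prod_i(s_l-a_i)=0$. The map to $\cB/(a)^{N+1}$ evaluates a functional on the ratio of the right and left Thom classes, which is
\[
\prod_l g(s_l)/g(a_1)=\prod_l\rho(s_l).
\]
The functional that extracts the coefficient of $s_1^{j_1}\cdots s_e^{j_e}$ gives the required monomial.
\end{proof}

\subsection{The Coaction}
For a graded $L$-module $M$, put
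\[
\cA(M)=\lim_NM\otimes_L\MU_\ast X(m)_N=M[\rho_1,\dots,\rho_r][[a]].
\]
We write its elements as $f=f(a,\rho)$. If $M$ is a comodule, we call $f$ \emph{primitive} if it is primitive at each stage of the limit.

\begin{lemma}\label{lem:coaction}
Let $M$ be a finitely presented comodule with $p^kM=0$. For $j\geq k$, there is a continuous $L$-algebra endomorphism $\psi_j$ of $\cA(L/p^k)$ such that the following hold.
\begin{enumerate}
\item For $1\leq i\leq m$, we have
\[
\psi_ja_i=[1+p^j](a_i),\qquad \psi_jw_i=w_i\cdot\frac{a_i}{\psi_ja_i}\cdot\frac{\psi_ja_1}{a_1}.
\]
\item If $j$ is large enough, every primitive $f\in\cA(M)$ satisfies $f(\psi_ja,\psi_j\rho)=f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\geq k$, the series $[1+p^j](s)$ is a strict automorphism of $F$ over $L/p^k$. Let $e_j:\MU_\ast\MU\to L/p^k$ be the $L$-algebra map sending the compositional inverse of $sg(s)$ to this series. Both $e_j\eta_L$ and $e_j\eta_R$ are the projection. Composing the coaction with $e_j$ therefore defines an $L$-linear operator $\psi_j$ on every comodule killed by $p^k$. It is natural and compatible with tensor products. In particular, it is a ring endomorphism of $\cB/p^k$ that preserves the subring $\cA(L/p^k)$.

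The coaction on the Euler class $a_i$ is given by the compositional inverse of $sg(s)$, which yields the first formula of (a). The element $a_ig(a_i)\in\cB$ is the Hurewicz image of the Euler class in $\pi_\ast\MU^{hT}$, so it is fixed by $\psi_j$. As $a_i$ is not a zero divisor, we get $\psi_j(g(a_i))=g(a_i)\cdot a_i/\psi_ja_i$, and the second formula follows.

For (b), the coaction on a finite set of generators of $M$ involves only finitely many of the $b_i$. Since $[p^j](s)\in(p,s)^j$, the map $e_j$ sends these $b_i$ to zero when $j$ is large. Then $\psi_j$ is the identity on $M$, and it acts on $\cA(M)$ by $f\mapsto f(\psi_ja,\psi_j\rho)$. It fixes primitive elements by construction.
\end{proof}

\section{Primitive Elements}
Throughout this section we assume that $m\geq3$.

\subsection{Taylor Expansion}
We would like to replace $\psi_ja_i$ in Lemma \ref{lem:coaction}(a) by an arbitrary nearby point $a_i'$. This introduces denominators, so we first pass to a chart of the blow-up of the origin. Let $\alpha_2,\dots,\alpha_r$ be variables (the homotopy class $\alpha_1$ plays no role in this section), and put
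\[
\alpha_1=1,\qquad\alpha_m=-(\alpha_1+\dots+\alpha_r),\qquad
\delta=\prod_{i=1}^m\alpha_i\prod_{1\leq i<l\leq m}(\alpha_i-\alpha_l).
\]
Let $\Lambda=\mathbb Z[\alpha_2,\dots,\alpha_r,\delta^{-1}]$. For an $L$-module $M$, define
\[
\cO(M)=(M\otimes_{\mathbb Z}\Lambda)[\rho_1,\dots,\rho_r][[\epsilon]],\qquad\cO=\cO(L),
\]
where we now allow all power series. The functor $\cO(-)$ is exact. The substitution $a_i=\epsilon\alpha_i$, for $i\leq r$, defines a map $\cA(M)\to\cO(M)$.

Since $m\geq3$, each factor of $\delta$ is nonzero modulo $p$. If $p^kM=0$, it follows, by filtering $M$ by powers of $p$, that $\delta$ acts injectively on $M[\alpha_2,\dots,\alpha_r]$. For such $M$, the map $\cA(M)\to\cO(M)$ is therefore injective. By \eqref{eq:sum} we have $a_m\equiv\epsilon\alpha_m$ modulo $\epsilon^2$. Hence each $a_i$, and each $a_i-a_l$ with $i\neq l$, is $\epsilon$ times a unit of $\cO$.

Let $\eta=(\eta_1,\dots,\eta_r)$ be further variables, generating the ideal $\mathfrak n\subset\cO[[\eta]]$. Put $a_i'=a_i+\epsilon^m\eta_i$ for $i\leq r$, and define $a_m'$ by \eqref{eq:sum}. Then $a_i'\equiv a_i$ modulo $\epsilon^m\mathfrak n$ for all $i\leq m$. Put
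\[
w_i'=w_i\cdot\frac{a_i}{a_i'}\cdot\frac{a_1'}{a_1}.
\]
We have $w_i'-\rho(a_i')\in\epsilon^r\mathfrak n$. In the interpolation formula
\[
\rho'(s)=\rho(s)+\sum_{i=1}^m\bigl(w_i'-\rho(a_i')\bigr)\prod_{l\neq i}\frac{s-a_l'}{a_i'-a_l'},
\]
each denominator is $\epsilon^r$ times a unit. So $\rho'$ has coefficients in $\cO[[\eta]]$ and is congruent to $\rho$ modulo $\mathfrak n$. It is the unique polynomial of degree at most $r$ with $\rho'(a_i')=w_i'$ for all $i$.

\begin{definition}
The \emph{Taylor expansion} of $f\in\cA(M)$ is
\[
\mathcal Tf=f(a',\rho')\in\cO(M)[[\eta]].
\]
This converges because the $a_i'$ are divisible by $\epsilon$. It is natural in the $L$-module $M$.
\end{definition}

For $i\leq r$ and $j$ large, the element
\[
\theta_{j,i}=\epsilon^{-m}\bigl([1+p^j](a_i)-a_i\bigr)
\]
lies in $\epsilon\,\cO(L/p^k)$. The substitution $\eta=\theta_j$ sends $a_i'$ to $\psi_ja_i$ for every $i$, including $i=m$, because $[1+p^j]$ is a homomorphism. By Lemma \ref{lem:coaction}(a) it sends $w_i'$ to $\psi_jw_i$, and so it sends $\rho'$ to $\psi_j\rho$ by uniqueness of interpolation. Thus, if $p^kM=0$, we have
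\begin{equation}\label{eq:taylor}
(\mathcal Tf)(\theta_j)=f(\psi_ja,\psi_j\rho).
\end{equation}

\subsection{Rigidity}
\begin{lemma}\label{lem:chai}
Let $M$ be a finitely presented comodule with $p^kM=0$. If $\Phi\in\cO(M)[[\eta]]$ satisfies $\Phi(\theta_j)=0$ for all large $j$, then $\Phi=0$.
\end{lemma}
\begin{proof}
By Landweber's filtration theorem \cite{Landweber}, $M$ has a finite filtration whose quotients are shifts of the modules $L/I_h$ with $h$ finite. Here $h\geq1$ because $M$ is torsion. The functors $\cO(-)$ and $\cO(-)[[\eta]]$ are exact, so the assertion is preserved by extensions. We may thus assume that $M=L/I_h$, which is a domain.

In this ring, $[p^j](s)=c_js^Q+\cdots$, where $Q=p^{hj}$ and $c_j\neq0$. Therefore
\[
\theta_{j,i}\equiv c_j\alpha_i^Q\epsilon^{Q-m}\pmod{\epsilon^{Q-m+1}}.
\]
Suppose that $\Phi=\sum_I\Phi_I\eta^I$ is nonzero. Let $u$ be the least value of $|I|$ with $\Phi_I\neq0$, and let $e$ be the least $\epsilon$-adic order among the $\Phi_I$ with $|I|=u$. For $|I|=u$, let $\varphi_I$ be the coefficient of $\epsilon^e$ in $\Phi_I$.

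The terms of $\Phi(\theta_j)$ with $|I|>u$ have order at least $(u+1)(Q-m)$. Hence, once $Q-m>e$, the coefficient of $\epsilon^{e+u(Q-m)}$ in $\Phi(\theta_j)$ is
\begin{equation}\label{eq:lead}
c_j^u\sum_{|I|=u}\varphi_I\,\alpha_2^{QI_2}\cdots\alpha_r^{QI_r}.
\end{equation}
After multiplying by a power of $\delta$ that does not depend on $j$, we may assume that the $\varphi_I$ are polynomials in $\alpha_2,\dots,\alpha_r$. Take $Q$ larger than their degrees. A multi-index with $|I|=u$ is determined by $(I_2,\dots,I_r)$, so no two summands of \eqref{eq:lead} have a monomial in common. Some $\varphi_I$ is nonzero, so \eqref{eq:lead} is nonzero. This contradicts $\Phi(\theta_j)=0$.
\end{proof}

The equation $\mathcal Tf=f$ makes sense for any $L$-module. This allows us to pass to the additive formal group law, over which the automorphisms $[1+p^j]$ themselves would carry no information.

\begin{lemma}\label{lem:degree}
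Let $M$ be a bounded below graded $L$-module with $p^kM=0$. Suppose that $f\in\cA(M)$ is homogeneous of degree $d$ and that $\mathcal Tf=f$. Then every nonzero coefficient of $f$ has degree at least $d$ in $M$.
\end{lemma}
\begin{proof}
Assume that $f\neq0$, and let $d_0$ be the least degree of a nonzero coefficient. Then $f\in\cA(M_{\geq d_0})$, and by exactness the equation $\mathcal Tf=f$ holds with coefficients in this submodule. Put $\overline M=M_{\geq d_0}/M_{>d_0}$. The image $\bar f\in\cA(\overline M)$ is nonzero and satisfies $\mathcal T\bar f=\bar f$. All monomials in $a$ and $\rho$ that occur in $\bar f$ have the same degree $2q=d-d_0$.

The ring $L$ acts on $\overline M$ through $L_0$, over which $F$ is additive. Let $t$ be a variable, and make the substitution
\[
\cO(\overline M)[[\eta]]\to\bigl(\cO(\overline M)[\epsilon^{-1}]\bigr)[[t]],\qquad\eta_i\mapsto t\,\epsilon^{-m}a_i.
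\]
It is well defined, and it is $\epsilon$-adically continuous on the coefficient of each power of $t$. It sends $a_i'$ to $(1+t)a_i$ for $i\leq r$, and also for $i=m$ since $F$ is additive. It therefore sends $w_i'$ to $w_i$ and $\rho'(s)$ to $\rho(s/(1+t))$. In other words, it sends $\rho_l'$ to $(1+t)^{-l}\rho_l$.

Since $|a_i|=-2$ and $|\rho_l|=2l$, the equation $\mathcal T\bar f=\bar f$ becomes $(1+t)^{-q}\bar f=\bar f$. Equivalently, $(1+t)^{|q|}\bar f=\bar f$. If $q\neq0$, the coefficient of $t^{|q|}$ gives $\bar f=0$. Thus $q=0$ and $d_0=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The comodule $M=\MU_\ast W$ is finitely presented because $L$ is coherent. A class in $\pi_d(W\otimes\cen(X(m)))$ gives compatible classes in $\pi_d(W\otimes X(m)_N)$. As $\MU_\ast X(m)_N$ is free over $L$, their Hurewicz images define a primitive element $f\in\cA(M)$ of degree $d$. The polynomial in the statement is $f|_{a=0}$, with $\rho_l=b_l$.

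Fix $k$, and let $f_k\in\cA(M/p^k)$ be the reduction of $f$. By Lemma \ref{lem:coaction}(b) and \eqref{eq:taylor}, the series $\mathcal Tf_k-f_k$ vanishes at $\theta_j$ for all large $j$. It is zero by Lemma \ref{lem:chai}. By Lemma \ref{lem:degree}, each coefficient of $f$ of degree less than $d$ is then divisible by $p^k$. This holds for all $k$, and $M$ is finitely generated over $\mathbb Z_{(p)}$ in each degree, so these coefficients are zero. The coefficient of any nonconstant monomial in $f|_{a=0}$ has degree less than $d$, which proves the theorem.
\end{proof}

\section{The Centrality Conjecture}
\subsection{Construction of a Lift}
Since $p^{n+1}-1$ is prime to $p$, the following proposition implies Theorem \ref{thm:main}(a).

\begin{proposition}\label{prop:lift}
For every $m\geq2$, the class $m\chi_m\in\pi_{2m-1}X(m)$ is central.
\end{proposition}
\begin{proof}
Let $\cL$ be the tautological line on the projective bundle $\mathbb P(V)\to BG$. Remark \ref{rmk:clutch} provides a map $\mathbb P(V)\to\cM$ along which $\zeta$ pulls back to $m\cL-V$. On the sphere bundle $S(V)$, the line $\cL$ has a tautological trivialization. Taking fiberwise Thom spectra, we obtain a $G$-equivariant map
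\[
S(V)_+\otimes S^{2m-V}\to X(m).
\]
The cofiber sequence $S(V)_+\to S^0\to S^V$ has a boundary map $\Sigma^{-1}S^V\to S(V)_+$. Composing, we get an equivariant map
\[
S^{2m-1}\simeq\Sigma^{-1}S^V\otimes S^{2m-V}\to X(m),
\]
where the source has the trivial action. By Proposition \ref{prop:center}, its underlying class $x\in\pi_{2m-1}X(m)$ is central.

Let us identify $x$. The characteristic map $D^{2m}\to\mathbb{CP}^m$ of the top cell lifts to $S^{2m+1}$ by $v\mapsto(v,\sqrt{1-|v|^2})$. So the trivialization of $\cL$ on $S(\mathbb C^m)$ extends over this cell. It follows that $x$ is the composite
\[
S^{2m-1}\to(\mathbb{CP}^{m-1})^{m\cL-m}\to X(m),
\]
where the first map attaches the top cell of the Thom spectrum $(\mathbb{CP}^m)^{m\cL-m}$. The Thom class $(\mathbb{CP}^m)^{m\cL-m}\to\MU$ is compatible with the second map, so it induces a map $S^{2m}\to C$ of cofibers whose boundary is $\pm x$. In homology, the Thom class sends the top cell to the coefficient of $s^m$ in $g(s)^m$. This coefficient is $mb_m$ modulo $\mathbb Z_{(p)}[b_1,\dots,b_{m-1}]$. Hence $x=\pm m\chi_m$.
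\end{proof}

\subsection{The Order of a Lift}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Note that $m\geq3$. Let $z\in\pi_{2m-1}\cen(X(m))$ satisfy $p^kz=0$ with $k\geq1$. We shall show that $z$ maps to zero in $\pi_{2m-1}X(m)$.

Write $z$ as the Bockstein of a class in $\pi_{2m}(S^0/p^k\otimes\cen(X(m)))$, and let $y\in\pi_{2m}(S^0/p^k\otimes X(m))$ be the image of that class. We must show that the Bockstein of $y$ vanishes. Let $y'\in L_{2m}/p^k$ be the image of $y$ under $X(m)\to\MU$. By Theorem \ref{thm:rigid}, the polynomial $\eta_R(y')\in(L/p^k)[b_1,b_2,\dots]$ is constant. Applying the counit shows that it equals $\eta_L(y')$, so $y'$ is primitive.

The comodule $L$ has no nonzero primitives in positive degrees. The connecting map therefore embeds the primitives of $L_{2m}/p^k$ in $\Ext^{1,2m}_{\MU_\ast\MU}(L,L)$. The integer
\[
e=m/(p-1)=1+p+\dots+p^n
\]
is prime to $p$, so this Ext group has order $p$, also when $p=2$ \cite[Thm.~5.2.6]{green}. As $p^{k-1}v_1^e$ is a nonzero primitive, we conclude that $y'=cp^{k-1}v_1^e$ for some integer $c$.

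Since $n\geq1$, we have $2p-2<2m$, so $v_1$ lifts to $\pi_{2p-2}X(m)$. Subtracting the reduction of the integral class $cp^{k-1}v_1^e$ from $y$ does not change its Bockstein. We may therefore assume that $y'=0$. Then $y$ is the boundary of a class in $\pi_{2m+1}(S^0/p^k\otimes C)$. The Bockstein of that class is a torsion element of $\pi_{2m}C=\mathbb Z_{(p)}$, so it is zero. By naturality, the Bockstein of $y$ is zero.
\end{proof}

\begin{remark}
The proof uses the center only through its homotopy modulo $p^k$. Hence Theorem \ref{thm:main} remains true if $X(m)$ is replaced by its $p$-completion.
\end{remark}

\subsection{The Spectra \texorpdfstring{$A$ and $B$}{A and B}}
By a \emph{derivation} $D:R\to\Sigma^kR$ of an $\mathbb E_1$-ring, we mean the second component of an $\mathbb E_1$-section $R\to R\otimes(S^0\oplus S^k)$, where $S^0\oplus S^k$ is the trivial square-zero extension.

\begin{lemma}\label{lem:der}
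A derivation annihilates the image of $\pi_\ast\cen(\cen(R))\to\pi_\ast R$.
\end{lemma}
\begin{proof}
Put $E=S^0\oplus S^{k+1}$. Since $S^0\oplus S^k=S^0\times_ES^0$, a derivation $D$ defines a loop of $E$-algebra automorphisms of $R\otimes E$, based at the identity. Letting this loop act on $y\in\pi_dR$ produces the class $D(y)$, up to sign, in the summand $\pi_{d+1}\Sigma^{k+1}R$ of $\pi_{d+1}(R\otimes E)$. So it suffices to show that the loop fixes $y$ when $y$ comes from $\cen(\cen(R))$.

As $E$ is finite, centers commute with base change to $E$. Thus $\cen(R)\otimes E$ is the endomorphism ring of the unit in the monoidal category of $E$-linear $(R\otimes E)$-bimodules. An automorphism of $R\otimes E$ determines an invertible bimodule, and it acts on $\cen(R)\otimes E$ by conjugation with this bimodule. The map to $R\otimes E$ is equivariant for this action.

The bimodules in our loop are equivalent to the unit. They therefore lie in the monoidal subcategory generated by the unit, which is the category of modules over $\cen(R)\otimes E$. A class from $\cen(\cen(R))$ gives an endomorphism of the unit in the Drinfeld center of that category \cite{Francis}. This means in particular that $y\otimes\mathrm{id}_N\simeq\mathrm{id}_N\otimes y$ naturally in $N$. Hence $y$ is fixed under conjugation by any family of invertible objects.
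\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AB}]
We use the following part of the definitions in \cite{Dev}. Both rings are Thom spectra $R$ of loop maps out of a space $\Omega Y$. For $A$, we have $Y=S^5$, and we put $k=4$. For $B$, there is a fibration $S^9\to Y\to S^{13}$, and we put $k=12$. Thus $A$ has cells in dimensions $0,4,8,\dots$ and $B$ has cells in dimensions $0,8,12,16,\dots$, with a single $k$-cell in each case.

The augmented $\mathbb E_1$-ring $S^0[\Omega S^{k+1}]$ is free on $S^k$. Together with the Thom diagonal and the map $Y\to S^{k+1}$, this gives $\mathbb E_1$-maps
\[
R\to R\otimes S^0[\Omega Y]\to R\otimes S^0[\Omega S^{k+1}]\to R\otimes(S^0\oplus S^k).
\]
The resulting derivation $D$ is an isomorphism on $H_k$. Its restriction to the $k$-skeleton $R^{(k)}$ is therefore, up to a unit, the collapse $R^{(k)}\to S^k$ followed by the inclusion of the bottom cell of $\Sigma^kR$.

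We have $\pi_{k+1}R=\pi_{k+1}R^{(k)}$ and $\pi_{k+1}\Sigma^kR=\pi_{k+1}S^k$ for dimension reasons. The collapse map is injective on $\pi_{k+1}$, because the $2$-local stable stems $\pi_5S^0$ and $\pi_{13}S^0$ vanish. So $D$ is injective on $\pi_{k+1}R$, and Lemma \ref{lem:der} completes the proof.
\end{proof}

\section{Further Questions}\label{sec:FQ}
Our results show that the Thom spectra proposed in \cite{Dev} cannot be built from a torsion lift of $\sigma_n$ to the center. A Thom spectrum over $T(n)$ is defined by a map of spaces, which is much less structure than such a lift would have supplied. We have not ruled out the following.

\begin{question}
Are $\BP\langle n\rangle$, $\mathrm{ko}$ and $\mathrm{tmf}$ nevertheless Thom spectra over $T(n)$, $A$ and $B$, in the sense of \cite[Theorem A]{Dev}?
\end{question}

We have used only the zero line of the descent spectral sequence for the center. The lift of Proposition \ref{prop:lift} shows that the center also has classes of infinite order in positive odd degrees, and it would be interesting to understand the higher lines.

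\begin{question}
What is the image of $\pi_\ast\cen(X(m))\to\pi_\ast X(m)$? By Theorem \ref{thm:rigid}, its part of positive degree lies in positive Adams--Novikov filtration.
\end{question}

\end{document}
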